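# A second-order local limit theorem for kinetic diffusions with Hölder coefficients, and doubling of the weak rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konakov, Menozzi and Molchanov stated a local limit theorem with rate $h^{1/2}$ for Markov chains approximating a kinetic diffusion with $C^1$ coefficients. For $\alpha$-Hölder coefficients we identify the leading error term:
$$p^h=(1+\kappa_h)\,p+O(h^\rho)\qquad\text{for every }\rho<\alpha,$$
with $\rho\le 1/2$ if the innovations are skewed. The corrector $\kappa_h$ is explicit. It gives the exact rate in the local limit theorem. It also oscillates, so the weak error is $O(h^\rho)$. This doubles the classical exponent $\alpha/2$, also for the Euler scheme of a non-degenerate autonomous SDE. Examples show that both exponents are optimal.

## 1. Setting and known results

Write $z=(x,y)\in\mathbb R^d\times\mathbb R^d$ and $\langle u\rangle=1+|u|$. We consider $Z=(X,Y)$ solving
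$$dX_t=b(Z_t)\,dt+\sigma(Z_t)\,dW_t,\qquad dY_t=X_t\,dt,\qquad 0\le t\le1. \tag{1.1}$$
Any finite horizon reduces to this one by scaling. Fix $\gamma\in[0,1]$. The approximating chain is
$$\begin{aligned}
X^h_{t+h}&=X^h_t+h\,b(Z^h_t)+h^{1/2}\sigma(Z^h_t)\,\xi,\\
Y^h_{t+h}&=Y^h_t+hX^h_t+\gamma h^2b(Z^h_t)+h^{3/2}\sigma(Z^h_t)\,\eta,
\end{aligned}\tag{1.2}$$
with an independent copy of $\zeta=(\xi,\eta)$ at each step. The chains of [KMM] have this form. So does the *Gaussian scheme*, for which $\zeta=(W_1,\int_0^1W_s\,ds)$ and $\gamma=1/2$. The transition densities are denoted $p_t(z,z')$ and $p^h_t(z,z')$.

We make two assumptions.

**(A)** The matrix $\sigma$ is symmetric with $\Lambda^{-1}I\le\sigma\le\Lambda I$, and $|b|\le\Lambda$. Both $\sigma$ and $b$ are $\alpha$-Hölder on $\mathbb R^{2d}$ with constant $\Lambda$, where $0<\alpha\le1$.

**(I)** The vector $\zeta$ is centred and $\operatorname{Cov}\xi=I$. For some integer $m\ge4d$ we have $\mathbb E|\zeta|^{m+4}<\infty$, and $\zeta$ has a $C^2$ density $q$ with $|\nabla^lq(u)|\le C\langle u\rangle^{-m-4}$ for $l\le2$.

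Put $\nu=1$ if all third moments of $\xi$ vanish, and $\nu=1/2$ otherwise. Throughout, $\rho$ is any number with
$$0<\rho<\alpha,\qquad\rho\le\nu .$$

### Previous results

The paper [KMM] has two main theorems. Its Gaussian estimates have since been completed to global two-sided bounds [DM, CMPZ]. We improve the other one, the local limit theorem [KMM, Theorem 4.1]. That theorem extends [KMa] and gives the rate $h^{1/2}$ for $C^1$ Lipschitz coefficients and $q\in C^4$. The best related results I know are the following.

* For non-degenerate equations with $\alpha$-Hölder coefficients and Gaussian innovations, the weak rate $h^{\alpha/2}$ is due to Mikulevičius and Platen [MP]. Konakov and Menozzi [KMe] obtain $h^{\alpha/2}$ for Hölder test functions and $h^{\alpha/2-o(1)}$ for densities. Frikha [F] obtains $h^{\alpha/2}$ for densities in dimension one.
* For the kinetic Gaussian scheme with anisotropically Hölder coefficients, Kozhina [K] obtains the weak rate $h^{\alpha/2}$ and a density bound of lower order. (This is quoted from memory and is not used below.)
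* Better rates are known when only the drift is rough and $\sigma$ is constant or smooth: see [H, FM, JM] and, for kinetic equations, [HLL]. These works do not treat a Hölder $\sigma$, and their results are not contained in ours.

## 2. Results

Set
$$\theta_t(x,y)=(x,y+tx),\qquad D_t(x,y)=(t^{1/2}x,t^{3/2}y),$$
$$u_t(z,z')=D_t^{-1}(z'-\theta_tz),\qquad G^\ell_t(z,z')=t^{-2d}\langle u_t(z,z')\rangle^{-\ell}.$$

Let $S$ and $B$ be symmetric matrices with $S>0$, and let $e\in\mathbb R^d$. Let $\mathsf n_A$ be the centred Gaussian density with covariance $A$, and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Define two linear forms in $B$:
$$Q_j(S,e)[B]=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Big(\text{density at $e$ of }(S+\varepsilon B)\xi_1+S\xi_2+\dots+S\xi_j\Big),$$
$$N_r(S,e)[B]=\operatorname{tr}\big(SB\,\nabla^2\mathsf n_{rS^2}(e)\big).$$
For Gaussian $\xi$ one has $Q_j=N_j$. With $K_r=Q_{\lceil r\rceil}-N_r$, the **corrector** is
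$$\kappa_h(x,y)=\int_0^\infty\!\!\int_{\mathbb R^d}K_r(\sigma(x,y),e)\big[\sigma(x-\sqrt h\,e,y)-\sigma(x,y)\big]\,de\,dr. \tag{2.1}$$
It does not depend on $b$, on the time, or on the starting point.

Unless stated otherwise, constants depend only on $d,\alpha,\Lambda,m,\rho$ and the law of $\zeta$.

**Theorem 1 (expansion).** Assume (A) and (I). For all $t=nh\le1$ with $n\ge1$, all $z=(x,y)$ and all $z'$,
$$\big|p^h_t(z,z')-(1+\kappa_h(z'))\,p_t(z,z')\big|\le C\langle x\rangle\,(h/t)^\rho\,G^m_t(z,z').$$

For $0<\chi\le1$, let $C^\chi$ be the space of bounded $\chi$-Hölder functions. For $1<\chi\le2$, let it be the space of bounded functions with gradient in $C^{\chi-1}$. Put
$$\omega_\chi(h)=h^{\min(\chi/2,\nu)}\quad(\chi\ne2\nu),\qquad\omega_{2\nu}(h)=h^\nu\log(2/h).$$

**Theorem 2 (local limit theorem).** Unless $(\alpha,\nu)=(1,1/2)$,
$$|p^h_t-p_t|(z,z')\le C\langle x\rangle(h/t)^{\alpha/2}G^m_t(z,z').$$
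In the exceptional case the bound holds with an extra factor $\log(2/h)$. More generally, if $\sigma(\cdot,y)$ is bounded in $C^\chi$ uniformly in $y$, then
$$|p^h_t-p_t|(z,z')\le C\big[\omega_\chi(h)+\langle x\rangle(h/t)^\rho\big]G^m_t(z,z'),$$
where $C$ also depends on $\chi$ and on that bound.

For a Borel function $f$ on $\mathbb R^{2d}$ put
$$\|f\|_\rho=\sup|f|+\sup_{x_0,\;y,\;0<|a|\le1}|a|^{-\rho}\int_{|x-x_0|\le1}|f(x+a,y)-f(x,y)|\,dx .$$
This norm requires no regularity in $y$. It is finite for bounded functions that are uniformly $\rho$-Hölder in $x$. It is also finite for indicators of Borel sets with convex $x$-sections, such as the digital Asian payoff that motivates [KMM].

**Theorem 3 (doubled weak rate).** Let $h=1/n$. For every $y'$,
$$\Big|\int f(x',y')\,(p^h_1-p_1)(z,(x',y'))\,dx'\Big|\le C\langle x\rangle\|f\|_\rho\,h^\rho\,\langle y'-y-x\rangle^{d-m}.$$
Consequently
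$$|\mathbb E_zf(Z^h_1)-\mathbb E_zf(Z_1)|\le C\langle x\rangle\|f\|_\rho\,h^\rho,$$
and the density of $Y^h_1$ converges at rate $h^\rho$, uniformly and in $L^1$.

If $b$ and $\sigma$ do not depend on $y$, the first component of the Gaussian scheme is the ordinary Euler scheme. So **the Euler scheme of a uniformly elliptic autonomous SDE with bounded $\alpha$-Hölder coefficients has weak order $\alpha-\varepsilon$ for every $\varepsilon>0$**. For Lipschitz coefficients the order is $1-\varepsilon$.

**Theorem 4 (optimality).** Let $b=0$. In (a) and (c), $t>0$ is small and fixed, and $h=t/n\to0$.

(a) Take $d=1$, the Gaussian scheme, and $\sigma=1+\min(|x|^\alpha,1)$. Then
$$\frac{p^h_t(0,0)}{p_t(0,0)}=1-c_\alpha h^{\alpha/2}+o(h^{\alpha/2}),\qquad c_\alpha=\alpha\,\mathbb E|W_1|^\alpha\int_0^\infty\big(r^{\frac\alpha2-1}-\lceil r\rceil^{\frac\alpha2-1}\big)dr>0 .$$

(b) For the Gaussian scheme in $d=1$, no weak error bound $C(\sup|f|+\operatorname{Lip}f)\,h^{\alpha'}$ with $\alpha'>\alpha$ holds uniformly over the coefficients satisfying (A) with $\Lambda=2$.

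(c) Let $d\ge2$, and suppose that the cubic form $M(k)=\mathbb E(k\cdot\xi)^3$ is not divisible by $|k|^2$. There is a Lipschitz $\sigma$ with $|p^h_t-p_t|(0,0)\ge c\,h^{1/2}\log(1/h)$ for small $h$. There is also a $C^1$ Lipschitz $\sigma$ with $h^{-1/2}|p^h_t-p_t|(0,0)\to\infty$.

The hypotheses of [KMM] allow $M(k)=ck_1^3$ with $c\ne0$. Part (c) therefore shows that their Theorem 4.1, as stated for $C^1$ coefficients, needs a small correction when $d\ge2$. By Theorem 2, the rate $h^{1/2}$ does hold if the third moments vanish or if $\sigma$ is $C^{1+\varepsilon}$ in $x$.

The proofs use that the coefficients are autonomous, whereas [MP, KMe] allow time dependence. Our weights are polynomial, of arbitrary order for the Gaussian scheme. Whether $\rho=\alpha$ is allowed in Theorem 3 is left open.

**Method.** We use the discrete parametrix of [KMa] and the freezing along the transport flow of [KMM]. The idea that regularity of densities and test functions improves weak rates appears, for drift terms, in [H, FM, JM]. The new steps are to extract $\kappa_h$ from the singular end of the parametrix integral, and to show that $\kappa_h$ is much smaller weakly than pointwise.

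**Conventions.** We write $\lesssim$ for an inequality up to a constant. An exponent $\infty$ in a weight means that the bound holds for every finite exponent, with a constant depending on it. We write $w=(x_w,y_w)$ and
$$(\Gamma*\Gamma')(z,z')=\int\Gamma(z,w)\Gamma'(w,z')\,dw,\qquad\mu=\frac{\alpha-\rho}2>0.$$

## 3. Frozen kernels

Let $t=s+\tau$ and $\lambda=s/t$. Put $u=u_t(z,z')$, $v=u_s(z,w)$ and $v'=u_\tau(w,z')$. Since $\theta_{\lambda t}D_t=D_t\theta_\lambda$,
$$u=\theta_{1-\lambda}D_\lambda v+D_{1-\lambda}v'. \tag{3.1}$$
Also $|x'-x|\le|u|$, so
$$\langle x'\rangle G^{m+1}_t(z,z')\le\langle x\rangle G^m_t(z,z'). \tag{3.2}$$

**Lemma 1.** For $\ell\ge4d$ we have $G^\ell_s*G^\ell_\tau\le C_\ell\,G^\ell_{s+\tau}$.

*Proof.* Each factor has bounded integral in $w$. It therefore suffices to show that, for every $w$, one factor is $\lesssim G^\ell_t(z,z')$. If $|u|\le1$, take the factor with the longer time. If $|u|>1$, then (3.1) gives $|v|\ge|u|/(4\sqrt\lambda)$ or $|v'|\ge|u|/(2\sqrt{1-\lambda})$. In the first case
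$$G^\ell_s(z,w)\lesssim\lambda^{\ell/2-2d}\,t^{-2d}|u|^{-\ell}\lesssim G^\ell_t(z,z').$$
The second case is the same. ∎

### 3.1 A local limit theorem with parameters

Let $\mathcal C$ be the compact convex set of pairs $(S,\beta)$ with $S$ symmetric, $\Lambda^{-1}I\le S\le\Lambda I$ and $|\beta|\le\Lambda$. For a measurable path $c=(S,\beta):[0,1]\to\mathcal C$, let $g[c]$ be the density of
$$\Big(\int_0^1\big(S(r)dW_r+\beta(r)dr\big),\ \int_0^1r\big(S(r)dW_r+\beta(r)dr\big)\Big).$$
The mean and covariance are bounded and Lipschitz in $c$ for the sup norm $\|\cdot\|$, and the covariance is bounded below. Hence, for every $l$,
$$|\nabla^lg[c](u)|\lesssim\langle u\rangle^{-\infty},\qquad|\nabla^l(g[c]-g[\bar c])(u)|\lesssim\|c-\bar c\|\langle u\rangle^{-\infty}. \tag{3.3}$$

Let $\partial=\nabla_{u_1}+\nabla_{u_2}$ and $\mathcal Dg=(\partial^2g,-\partial g)$. For $c_*=(S_*,\beta_*)\in\mathcal C$ set
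$$\mathcal H[c,c_*]=\mathsf d\cdot\mathcal Dg[c],\qquad\mathsf d=\Big(\tfrac12\big(S_*^2-S(1)^2\big),\ \beta_*-\beta(1)\Big).$$

Identify $\mathbf c=(c_1,\dots,c_j)\in\mathcal C^j$ with the path equal to $c_i=(S_i,\beta_i)$ on $(\frac{i-1}j,\frac ij]$. Let $g_j[\mathbf c]$ be the density of
$$\sum_{i=1}^jL_i\Big(\frac{(S_i\xi_i,S_i\eta_i)}{\sqrt j}+\frac{(\beta_i,\gamma\beta_i)}j\Big),\qquad L_i(u_1,u_2)=\Big(u_1,\frac{(i-1)u_1+u_2}j\Big).$$
Finally put
$$\mathcal H_j[\mathbf c,c_*]=j\big(g_j[c_1,\dots,c_{j-1},c_*]-g_j[\mathbf c]\big),\qquad\Theta_j=\mathcal H_j-\mathcal H.$$
Note that $\Theta_j[\mathbf c,c_j]=0$.

**Lemma 2.** The functions $g_j[\mathbf c]-g[\mathbf c]$ and $\Theta_j[\mathbf c,c_*]$ are bounded in modulus by $Cj^{-\nu}\langle u\rangle^{-m-2}$. So are their derivatives of order at most two in $(\mathbf c,c_*)$, taken in directions of sup norm at most one.

*Proof.* First let $j<j_0$, where $j_0$ is fixed below. Each summand is a uniformly non-degenerate affine image of $\zeta$. By (I), its density and the first two parameter derivatives of that density are $\lesssim\langle u\rangle^{-m-2}$. This bound is stable under convolution, which settles this case.

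For $j\ge j_0$ we use Lindeberg's replacement method on Fourier transforms, with variable $k=(k_1,k_2)$. Write $\mathcal O(\varepsilon)$ for a function that is bounded by $C\varepsilon\langle k\rangle^N$, together with its derivatives of order at most $m+2$ in $k$ and at most two in the parameters. Here $C$ and $N$ do not depend on $j$.

Let $\varphi_i(c_i)=\mathbb E\exp(\mathrm iV_i)$ be the characteristic function of the $i$-th summand, where $V_i$ is its scalar product with $k$. Put
$$A_r(S,\beta)=-\tfrac12|S(k_1+rk_2)|^2+\mathrm i\beta\cdot(k_1+rk_2),\qquad\psi_i=\exp\int_{(i-1)/j}^{i/j}A_r(c_i)\,dr.$$
Then $\hat g_j=\prod\varphi_i$ and $\hat g=\prod\psi_i$.

Expand $\exp(\mathrm iV_i)$ to third order. Direct computation gives
$$\mathrm i\,\mathbb EV_i-\tfrac12\mathbb EV_i^2=j^{-1}A_{i/j}(c_i)+\mathcal O(j^{-2}),\qquad\mathbb EV_i^3=\mathcal O(j^{-1-\nu}).$$
Here we used that $\eta_i$ enters $V_i$ with the factor $j^{-3/2}$. The Taylor remainder $R$ satisfies $|R^{(l)}(V)|\le|V|^{(4-l)_+}$. Moreover $V_i$ and its derivatives are $\lesssim j^{-1/2}\langle k\rangle\langle\zeta_i\rangle$. With $m+4$ moments this gives $\mathbb ER(V_i)=\mathcal O(j^{-2})$. Therefore both $\varphi_i$ and $\psi_i$ have the form
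$$1+j^{-1}A_{i/j}(c_i)+\mathcal O(j^{-1-\nu}). \tag{3.4}$$

With $\Delta=A_1(c_*)-A_1(c_j)$ we have
$$\hat\Theta_j=\big[j(\varphi_j(c_*)-\varphi_j(c_j))-\Delta\psi_j\big]\prod_{i<j}\varphi_i+\Delta\psi_j\Big[\prod_{i<j}\varphi_i-\prod_{i<j}\psi_i\Big].$$
The first bracket is $\mathcal O(j^{-\nu})$ by (3.4). Telescope the differences of products. Then $\hat\Theta_j$ and $\hat g_j-\hat g$ are sums of terms $\mathcal O(\varepsilon_l)\Pi_l$ with $\sum_l\varepsilon_l\lesssim j^{-\nu}$. Each $\Pi_l$ is a product of at least $j-2$ factors $\varphi_i$ or $\psi_i$ with distinct indices.

It remains to bound these products. For some $c_0>0$,
$$|\hat q(k)|\le(1+c_0|k|^2)^{-1/2}.$$
Indeed, $\operatorname{Cov}\zeta$ is non-degenerate, $|\hat q|<1$ away from $0$, and $\nabla q\in L^1$.

The set $\{r\in[0,1]:|k_1+rk_2|<|k|/16\}$ is an interval. It is empty unless $|k_2|\ge|k|/2$, so its length is at most $1/4$. Hence, for some $c_1>0$, all but $j/4+2$ indices satisfy
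$$|\varphi_i|,\ |\psi_i|\le(1+c_1|k|^2/j)^{-1/2}.$$

Now differentiate $\Pi_l$ at most $m+4$ times. There are $O(j^a)$ terms in which exactly $a$ factors are differentiated. By (3.4), each differentiated factor is $\lesssim j^{-1}\langle k\rangle^N$. If $j_0$ is large, at least $j/2$ undifferentiated factors obey the last display, and the others have modulus at most one. So $\Pi_l$ and its derivatives are
$$\lesssim\langle k\rangle^{N(m+4)}(1+c_1|k|^2/j)^{-j/4}\le\langle k\rangle^{N(m+4)}(1+c_1|k|^2/j_0)^{-j_0/4}.$$
For $j_0$ large this is integrable against $\langle k\rangle^N$. Fourier inversion finishes the proof. ∎

### 3.2 The parametrix kernels

Fix $\tau\in(0,1]$, $w$ and $z'=(x',y')$. In this subsection $v=u_\tau(w,z')$. Put
$$c(r)=(\sigma,\sqrt\tau\,b)(\theta_{-r\tau}z'),\qquad c_*=(\sigma,\sqrt\tau\,b)(w),$$
$$c^0=(\sigma(z'),0),\qquad B=\sigma(x_w,y')-\sigma(z').$$
We also regard $c^0$ as a constant path. Define kernels in $(w,z')$ by
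$$\tilde p_\tau=\tau^{-2d}g[c](v),\qquad H_\tau=\tau^{-1-2d}\mathcal H[c,c_*](v),\qquad H^0_\tau=\tau^{-1-2d}\,\partial_{c_*}\mathcal H[c^0,c^0](v)\cdot(B,0).$$
For $\tau=jh$, let $\mathbf c=(c(1/j),c(2/j),\dots,c(1))$. Define $\tilde p^h_\tau,H^h_\tau,H^{h,0}_\tau$ by the same formulas, with $g_j,\mathcal H_j,\mathbf c$ in place of $g,\mathcal H,c$.

**Lemma 3.** Write $G^\ell_\tau$ for $G^\ell_\tau(w,z')$.

(i) We have $\tilde p_\tau+\tau^{1-\alpha/2}|H_\tau|\lesssim G^\infty_\tau$ and $|H_\tau-H^0_\tau|\lesssim\langle x'\rangle\tau^{\alpha-1}G^\infty_\tau$.

(ii) If $\tau=jh$, then $|H^h_\tau|\lesssim\tau^{\alpha/2-1}G^{m+1}_\tau$, and
$$|\tilde p^h_\tau-\tilde p_\tau|+\tau^{1-\alpha/2}|H^h_\tau-H_\tau|\lesssim\big[(h/\tau)^\nu+\langle x'\rangle h^\alpha\big]G^{m+1}_\tau, \tag{3.5}$$
$$|(H^h_\tau-H_\tau)-(H^{h,0}_\tau-H^0_\tau)|\lesssim\langle x'\rangle\big[(h/\tau)^\nu\tau^{\alpha-1}+h^\alpha\tau^{\alpha/2-1}\big]G^m_\tau. \tag{3.6}$$

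(iii) Let $h\le\tau\le\bar\tau\le\min(\tau+h,1)$ and $\bar w=\theta_{\tau-\bar\tau}w$. Then
$$|H_{\bar\tau}(\bar w,z')-H_\tau(w,z')|\lesssim\big[h\tau^{\alpha/2-2}+\langle x'\rangle h^\alpha\tau^{-1}\big]G^\infty_\tau, \tag{3.7}$$
$$|(H-H^0)_{\bar\tau}(\bar w,z')-(H-H^0)_\tau(w,z')|\lesssim\langle x'\rangle h^\alpha\tau^{-1}G^\infty_\tau. \tag{3.8}$$

*Proof.* We have $w-\theta_{-\tau}z'=-D_\tau\theta_{-1}v$. In particular,
$$x_w=x'-\sqrt\tau\,v_1,\qquad|y_w-y'|\le\tau|x'|+2\tau^{3/2}|v|.$$
Also $H^0_\tau=\tau^{-1-2d}\mathsf d^0\cdot\mathcal Dg[c^0](v)$, where $\mathsf d^0=(\frac12(\sigma(z')B+B\sigma(z')),0)$. Assumption (A) gives
$$\begin{aligned}
|\mathsf d|+|\mathsf d^0|+|c_*-c(1)|&\lesssim\tau^{\alpha/2}\langle v\rangle,\\
\|c-c^0\|+|c_*-c^0|&\lesssim\tau^{\alpha/2}\langle x'\rangle\langle v\rangle,\\
|\mathsf d-\mathsf d^0|+|c_*-c(1)-(B,0)|&\lesssim\tau^{\alpha}\langle x'\rangle\langle v\rangle^2.
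\end{aligned}\tag{3.9}$$
In the last line the drift components carry the factor $\tau^{(1+\alpha)/2}\le\tau^\alpha$. Together with (3.3), this proves (i).

For (ii), note that $\|\mathbf c-c\|\lesssim\langle x'\rangle h^\alpha$ and
$$\tau^{1+2d}(H^h_\tau-H_\tau)=\Theta_j[\mathbf c,c_*]+\mathsf d\cdot\mathcal D(g[\mathbf c]-g[c]),$$
$$\Theta_j[\mathbf c,c_*]=\int_0^1\partial_{c_*}\Theta_j[\mathbf c,c_j+a(c_*-c_j)]\cdot(c_*-c_j)\,da.$$
Lemma 2, (3.3) and (3.9) give (3.5) and the bound on $H^h$. In the last integral, replace the base point by $(c^0,c^0)$ and the direction by $(B,0)$. By Lemma 2 and (3.9), the error is $\lesssim j^{-\nu}\tau^\alpha\langle x'\rangle\langle v\rangle^{-m}$. This proves (3.6).

For (iii), the new value of $v$ is $\bar v=D_{\tau/\bar\tau}v$, while $c^0$ and $\mathsf d^0$ are unchanged. First change $v$ and the prefactor $\tau^{-1-2d}$, keeping $\mathsf d$ and $c$ fixed. The $v$-gradients obey the bounds in (i), so the change is at most $Ch/\tau$ times those bounds. For (3.8), use $(h/\tau)\tau^{\alpha-1}\le h^\alpha/\tau$.

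Next change $(\mathsf d,c)$ to the new values $(\bar{\mathsf d},\bar c)$. We have
$$|\bar w-w|\le h\langle x'\rangle\langle v\rangle,\qquad\|\bar c-c\|\lesssim\langle x'\rangle h^\alpha+h\tau^{-1/2},\qquad h\tau^{(\alpha-1)/2}\le h^\alpha.$$
Hence $|\bar{\mathsf d}-\mathsf d|+|\mathsf d|\,\|\bar c-c\|\lesssim h^\alpha\langle x'\rangle\langle v\rangle$, and (3.3) concludes the proof. ∎

## 4. Duhamel formulas and regularity of $p$

The kernel $\tilde p^h_{jh}(w,z')$ is the density at $z'$ after $j$ steps of a frozen chain started at $w$. In that chain, the step taken when $i$ steps remain uses the coefficients at $\theta_{-ih}z'$. Using the coefficients at $w$ in the first step instead gives
$$p^h_h*\tilde p^h_{\tau-h}-\tilde p^h_\tau=hH^h_\tau.$$
Here and below, transition kernels at time $0$ are Dirac masses. Telescoping yields
$$p^h_t=\tilde p^h_t+h\sum_{s\in\{0,h,\dots,t-h\}}p^h_s*H^h_{t-s}. \tag{4.1}$$

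Let $\mathcal L$ be the generator of (1.1), acting on $w$. The Gaussian kernel $\tilde p_\tau$ solves the backward equation with $b$ and $\sigma$ evaluated at $\theta_{-\tau}z'$. Hence $H_\tau=(\mathcal L-\partial_\tau)\tilde p_\tau$.

We use the standard argument of [KMM, M]. A weak solution of (1.1) exists because the coefficients are continuous with linear growth. For any such solution, Itô's formula gives
$$\mathbb E\,\tilde p_\varepsilon(Z_{t-\varepsilon},z')=\tilde p_t(z,z')+\int_0^{t-\varepsilon}\mathbb EH_{t-s}(Z_s,z')\,ds.$$
For $f\in C_c$ we have $\int\tilde p_\varepsilon(w,z')f(z')\,dz'\to f(w)$, boundedly and locally uniformly in $w$. Integrate the identity against $f$, let $\varepsilon\to0$, and iterate. Write $(\Gamma\otimes H)_t=\int_0^t\Gamma_s*H_{t-s}\,ds$. Lemmas 1 and 3(i) show that $Z_t$ has the density
$$p=\sum_{l\ge0}\tilde p\otimes H^{\otimes l},\qquad\text{and}\qquad p=\tilde p+p\otimes H. \tag{4.2}$$

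For a kernel $\Gamma$ put $\Gamma^\flat(t,z,u)=t^{2d}\,\Gamma_t(z,\theta_tz+D_tu)$. The next lemma uses autonomy: the exponent in time is $\rho$ rather than $\rho/2$.

**Lemma 4.** We have $p_t\lesssim G^\infty_t$. If $t/2\le\bar t\le t\le1$ and $\delta=\langle x\rangle\frac{t-\bar t}t+|u-\bar u|$, then
$$|p^\flat(t,z,u)-p^\flat(\bar t,z,\bar u)|\lesssim\delta^\rho\big(\langle u\rangle^{-\infty}+\langle\bar u\rangle^{-\infty}\big).$$

*Proof.* Let $\tau/2\le\bar\tau\le\tau$ and
$$\delta'=\langle x_w\rangle\frac{\tau-\bar\tau}\tau+|w-\bar w|+|v'-\bar v'|.$$
In $\tilde p^\flat(\tau,w,v')$ and $H^\flat(\tau,w,v')$, the coefficients are evaluated at $w$ and at the points $\theta_{(1-r)\tau}w+D_\tau\theta_{-r}v'$. When the arguments are replaced by the barred ones, these points move by $\lesssim\delta'\langle v'\rangle$. So for $\delta'\le1$, both $\tilde p^\flat$ and $\tau H^\flat$ change by $\lesssim\delta'^{\,\alpha}\langle v'\rangle^{-\infty}$.

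Combine this with Lemma 3(i) and $\min(\delta'^{\,\alpha},\tau^{\alpha/2})\le\delta'^{\,\rho}\tau^\mu$. For all $\delta'$ we get
$$|H^\flat(\tau,w,v')-H^\flat(\bar\tau,\bar w,\bar v')|\lesssim\tau^{\mu-1}\delta'^{\,\rho}\big(\langle v'\rangle^{-\infty}+\langle\bar v'\rangle^{-\infty}\big). \tag{4.3}$$

Fix $\ell\ge4d$. Say that $\Gamma$ has type $(A,\vartheta)$ if
$$|\Gamma^\flat(t,z,u)|\le At^\vartheta\langle u\rangle^{-\ell-1},\qquad|\Gamma^\flat(t,z,u)-\Gamma^\flat(\bar t,z,\bar u)|\le At^\vartheta\delta^\rho\big(\langle u\rangle^{-\ell}+\langle\bar u\rangle^{-\ell}\big).$$
Then $\tilde p$ has type $(C,0)$. Suppose that $\Gamma$ has type $(A,\vartheta)$ with $\vartheta\ge0$. We have
$$(\Gamma\otimes H)^\flat(t,z,u)=\int_0^1\!\!\int t\,\Gamma^\flat(\lambda t,z,v)\,H^\flat((1-\lambda)t,w,v')\,d\varpi\,d\lambda .$$
Here $v$ and $v'$ are linked by (3.1), $w=\theta_{\lambda t}z+D_{\lambda t}v$, and $d\varpi=(1-\lambda)^{-2d}dv=\lambda^{-2d}dv'$. Lemma 1 states that
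$$\int\langle v\rangle^{-\ell}\langle v'\rangle^{-\ell}\,d\varpi\lesssim\langle u\rangle^{-\ell}.$$
Used with $\ell+1$, this gives the size bound for $\Gamma\otimes H$, and hence the increment bound when $\delta>1$.

Now let $\delta\le1$ and move $(t,u)$ to $(\bar t,\bar u)$. Keep $(\lambda,v)$ fixed if $\lambda\le1/2$, and keep $(\lambda,v')$ fixed otherwise. Then $v$ and $v'$ move by $\lesssim\delta$, and $w$ moves by $\lesssim\delta\langle v\rangle$. Since $\langle x_w\rangle\le\langle x\rangle\langle v\rangle$, we have $\delta'\lesssim\delta\langle v\rangle$. This factor $\langle v\rangle$ is absorbed by the extra power in the size bound of $\Gamma$. By (4.3), the integrand changes by at most
$$CA\,\delta^\rho\,t^{\vartheta+\mu}\lambda^\vartheta(1-\lambda)^{\mu-1}\langle v\rangle^{-\ell}\langle v'\rangle^{-\ell},$$
with $C$ independent of $\vartheta$. So $\Gamma\otimes H$ has type $(CA\,\mathrm{Beta}(\vartheta+1,\mu),\ \vartheta+\mu)$. The Beta factor tends to $0$ as $\vartheta\to\infty$, so the resulting constants are summable along the series (4.2). ∎

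**Lemma 5.** Let $P=p_t(z,z')$ and $0<\tau\le t$. Then
$$\int|p_{t-\tau}(z,w)-P|\,G^{m+1}_\tau(w,z')\,dw\lesssim\min\Big\{G^{m+1}_t(z,z'),\ \langle x\rangle(\tau/t)^{\rho/2}G^m_t(z,z')\Big\}.$$
For $\tau=t$, the left side is understood as an integral against $|\delta_z-P\,dw|$.

*Proof.* Lemmas 1 and 4 give the first bound, which implies the second when $\tau\ge t/2$. Let $\tau<t/2$. In (3.1), the matrix $\theta_{1-\lambda}D_\lambda$ and its inverse are $I+O(\tau/t)$. Hence
$$|u-v|\lesssim(\tau/t)\min(|u|,|v|)+(\tau/t)^{1/2}|v'|.$$
Lemma 4 now gives
$$|p_{t-\tau}(z,w)-P|\lesssim\langle x\rangle(\tau/t)^{\rho/2}\langle v'\rangle\big(G^\infty_{t-\tau}(z,w)+G^\infty_t(z,z')\big).$$
Conclude with Lemma 1. ∎

## 5. The corrector is small, and weakly much smaller

Let $\pi$ be either Lebesgue measure or a Dirac mass on $\mathbb R^d$. With norms taken in $L^1(dx\,\pi(dy))$, put
$$[F]=\|F\|_{L^1}+\sup_{a\ne0}|a|^{-\rho}\|F(\cdot+(a,0))-F\|_{L^1}.$$

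**Proposition 6.**

(a) For $0<\chi\le2$ we have $|\kappa_h(x,y)|\le C_\chi\|\sigma(\cdot,y)\|_{C^\chi}\,\omega_\chi(h)$.

(b) We have $\big|\iint F\kappa_h\,dx\,\pi(dy)\big|\lesssim[F]\,h^\rho$.

*Proof.* Take the constant parameter $c^0=(S,0)$ and integrate out the second variable. The definitions give
$$\begin{aligned}
\int\partial_{c_*}\mathcal H_j[c^0,c^0](v)\cdot(B,0)\,dv_2&=j^{1+d/2}Q_j(S,\sqrt j\,v_1)[B],\\
\int\partial_{c_*}\mathcal H[c^0,c^0](v)\cdot(B,0)\,dv_2&=r^{1+d/2}N_r(S,\sqrt r\,v_1)[B]\qquad\text{for all }r>0.
\end{aligned}\tag{5.1}$$
By Lemma 2, $Q_j-N_j$ and its $S$-derivative are $\lesssim j^{-1-\nu-d/2}\langle e/\sqrt j\rangle^{d-m-2}$. For $r\ge1$, the difference $N_{\lceil r\rceil}-N_r$ and its $S$-derivative are $\lesssim r^{-2-d/2}\langle e/\sqrt r\rangle^{-\infty}$. For $r<1$, bound $Q_1$ and $N_r$ separately. With $\bar K_r(e)=\sup_S(|K_r|+|\partial_SK_r|)(S,e)$, we obtain
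$$\int\bar K_r(e)|e|^\chi\,de\lesssim r^{\chi/2-1}\min(1,r^{-\nu}),\qquad0\le\chi\le2. \tag{5.2}$$
In particular, (2.1) converges absolutely.

The densities differentiated in the definition of $Q_j$ all have mass one and mean zero, and $N_r$ is a second derivative. Therefore
$$\int K_r(S,e)\,de=0,\qquad\int e\,K_r(S,e)\,de=0. \tag{5.3}$$

In both parts we must estimate
$$\int_0^\infty\!\!\int\big(\Phi_{r,e}(\sqrt h\,e)-\Phi_{r,e}(0)\big)\,de\,dr. \tag{5.4}$$
In (a), $\Phi_{r,e}(a)=K_r(\sigma(x,y),e)[\sigma(x-a,y)]$. In (b), $\Phi_{r,e}(a)$ is the integral of this expression against $F\,dx\,\pi(dy)$.

Suppose that $\|\Phi_{r,e}\|_{C^\chi}\le A\bar K_r(e)$. If $\chi>1$, then (5.3) gives $\int e\cdot\nabla\Phi_{r,e}(0)\,de=0$, so the linear Taylor term can be subtracted in (5.4). Using (5.2) with the exponents $0$ and $\chi$, we bound (5.4) by
$$CA\int_0^\infty\min\big(1,(rh)^{\chi/2}\big)\min(1,r^{-\nu})\,\frac{dr}r\le C_\chi A\,\omega_\chi(h). \tag{5.5}$$
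This proves (a).

For (b), let $\tilde F=F\,K_r(\sigma,e)$. Since $\sigma$ is also $\rho$-Hölder, $[\tilde F]\lesssim[F]\bar K_r(e)$. Suppressing $y$ in the notation, a change of variable gives
$$\begin{aligned}
&\Phi_{r,e}(a+a')-2\Phi_{r,e}(a)+\Phi_{r,e}(a-a')\\
&\qquad=\iint\big(\tilde F(x)-\tilde F(x-a')\big)\big[\sigma(x-a-a')-\sigma(x-a)\big]\,dx\,\pi(dy).
\end{aligned}$$
The modulus of this expression is $\lesssim[F]\bar K_r(e)\min(1,|a'|^{\alpha+\rho})$.

Choose $\chi\in(2\rho,\alpha+\rho)$ with $\chi\ne1$. For bounded continuous $\Phi$ and $\chi\in(0,2)\setminus\{1\}$, the $C^\chi$ norm is equivalent to
$$\sup|\Phi|+\sup_{a,\;a'\ne0}|a'|^{-\chi}|\Phi(a+a')-2\Phi(a)+\Phi(a-a')|;$$
see [S, Ch. V, §4]. So (5.5) applies with $A\lesssim[F]$. Finally $\omega_\chi(h)\le h^\rho$, because $\chi>2\rho$, $\chi\ne2\nu$ and $\rho\le\nu$. ∎

## 6. Proofs of Theorems 1, 2 and 3

At positive grid times let
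$$\mathcal E_t(z,z')=p^h_t(z,z')-(1+\kappa_h(z'))\,p_t(z,z').$$
Put $\bar\tau=h\lceil\tau/h\rceil$. Sums over $s$ run over grid times. Subtracting (4.2) from (4.1) gives
$$\mathcal E_t=T_1+T_2+T_3+h\sum_{0<s<t}\mathcal E_s*H^h_{t-s}, \tag{6.1}$$
where
$$\begin{aligned}
T_1&=\tilde p^h_t-\tilde p_t,\\
T_2&=\int_0^t\big(p_{t-\bar\tau}*H^h_{\bar\tau}-p_{t-\tau}*H_\tau\big)\,d\tau-\kappa_h(z')\,p_t,\\
T_3&=h\sum_{0<s<t}\int p_s(z,w)\,\kappa_h(w)\,H^h_{t-s}(w,z')\,dw.
\end{aligned}$$
Write $P=p_t(z,z')$ and $\mathsf G=\langle x\rangle G^m_t(z,z')$. We show that $|T_i|\lesssim(h/t)^\rho\mathsf G$ for each $i$. For $T_1$ this follows from (3.5) and (3.2).

For $T_2$, put
$$R(\tau)=\int\big(p_{t-\tau}(z,w)-P\big)H_\tau(w,z')\,dw,$$
and define $R^h$ in the same way with $H^h$. Then
$$T_2=P\,I_0+\int_0^t(R^h-R)(\bar\tau)\,d\tau+\int_0^t\big(R(\bar\tau)-R(\tau)\big)\,d\tau,$$
where
$$I_0=\int_0^t\!\!\int(H^h_{\bar\tau}-H_\tau)(w,z')\,dw\,d\tau-\kappa_h(z').$$

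**Step 1: the term $I_0$.** Use (5.1) and the substitutions $r=\tau/h$, $x_w=x'-\sqrt h\,e$. They show that
$$\int_0^t\!\!\int(H^{h,0}_{\bar\tau}-H^0_\tau)(w,z')\,dw\,d\tau$$
is exactly the part $r\le n$ of the integral (2.1) defining $\kappa_h(z')$. By (5.2), the part $r>n$ is $O(n^{-\nu})$.

The remaining integrand in $I_0$ is
$$\big[(H^h-H)-(H^{h,0}-H^0)\big]_{\bar\tau}+\big[(H-H^0)_{\bar\tau}-(H-H^0)_\tau\big].$$
For the first bracket use (3.6) and $(h/\bar\tau)^\nu\le(h/\bar\tau)^\rho$. For the second use Lemma 3(i) when $\tau\le h$, and (3.8) when $\tau>h$. The latter applies because $w\mapsto\bar w$ preserves Lebesgue measure. We get
$$|I_0|\lesssim n^{-\nu}+\langle x'\rangle\Big(h^\rho\int_0^t\tau^{\alpha-\rho-1}d\tau+h^\alpha(1+\log n)\Big)\lesssim\langle x'\rangle(h/t)^\rho.$$
By (3.2), $|PI_0|\lesssim(h/t)^\rho\mathsf G$.

**Step 2: the term $R^h-R$.** Insert (3.5). Apply the second bound of Lemma 5 to the part $(h/\tau)^\nu$. Apply the first bound and (3.2) to the part $\langle x'\rangle h^\alpha$. At grid times $\tau$ this gives
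$$|R^h-R|(\tau)\lesssim\big(h^\rho t^{-\rho/2}\tau^{\mu-1}+h^\alpha\tau^{\alpha/2-1}\big)\mathsf G.$$
So the contribution to $T_2$ is $\lesssim(h/t)^\rho\mathsf G$.

**Step 3: the Riemann sum of $R$.** Lemma 5 gives $|R(\tau)|\lesssim\tau^{\alpha/2-1}(\tau/t)^{\rho/2}\mathsf G$. Hence the cells $(0,h]$ and $(t-h,t]$ contribute $\lesssim(h/t)^\rho\mathsf G$.

For $h<\tau\le t-h$, set $s=t-\tau$, $\bar s=t-\bar\tau$ and $\bar w=\theta_{\tau-\bar\tau}w$. Then $s/2\le\bar s\le s$, and
$$\begin{aligned}
R(\bar\tau)-R(\tau)={}&\int\big(p_{\bar s}(z,\bar w)-p_s(z,w)\big)H_{\bar\tau}(\bar w,z')\,dw\\
&+\int\big(p_s(z,w)-P\big)\big(H_{\bar\tau}(\bar w,z')-H_\tau(w,z')\big)\,dw.
\end{aligned}$$
We have $u_{\bar s}(z,\bar w)=D_{s/\bar s}\,\theta_{(\bar s-s)/s}\,u_s(z,w)$. This matrix and its inverse are $I+O(h/s)$. Lemma 4 therefore gives
$$|p_{\bar s}(z,\bar w)-p_s(z,w)|\lesssim\langle x\rangle(h/s)^\rho G^\infty_s(z,w).$$
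Use Lemma 1 for the first integral. For the second, use (3.7) and Lemma 5 as in Step 2. The result is
$$|R(\bar\tau)-R(\tau)|\lesssim\Big(\frac{h^\rho\,\tau^{\alpha/2-1}}{(t-\tau)^\rho}+h^\rho t^{-\rho/2}\tau^{\mu-1}+\frac{h^\alpha}\tau\Big)\mathsf G.$$
The integral over $(h,t-h]$ is $\lesssim(h/t)^\rho\mathsf G$. This completes the bound on $T_2$.

**Step 4: the term $T_3$.** Proposition 6(a) with $\chi=\rho$ gives $|\kappa_h|\lesssim h^{\rho/2}$. By (3.5), Lemma 1 and (3.2), replacing $H^h$ by $H$ in $T_3$ costs at most
$$Ch^{\rho/2}\,h\sum_{0<\tau<t}\tau^{\alpha/2-1}\big((h/\tau)^{\rho/2}+h^\alpha\big)\mathsf G\lesssim h^\rho\mathsf G.$$

Now let $\tau=t-s$ and $F(w)=p_s(z,w)H_\tau(w,z')$. Shift $w$ by $(a,0)$, where $|a|^2\le\min(s,\tau)$. By Lemma 4, $p_s$ changes by $\lesssim(|a|/\sqrt s)^\rho G^\infty_s$. In $H_\tau$, the path $c$ is unchanged, $\mathsf d$ changes by $\lesssim|a|^\alpha$, and $u_\tau(w,z')$ changes by $\lesssim|a|/\sqrt\tau$. So $H_\tau$ changes by $\lesssim(|a|/\sqrt\tau)^\rho\tau^{\alpha/2-1}G^\infty_\tau$. For larger shifts use the bound $2\|F\|_{L^1}$. With $\pi$ equal to Lebesgue measure, Lemma 1 gives
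$$[F]\lesssim\min(s,\tau)^{-\rho/2}\,\tau^{\alpha/2-1}\,G^m_t(z,z').$$
Since $\rho<\alpha$, the Riemann sums in $s$ of this time factor are bounded. Proposition 6(b) yields $|T_3|\lesssim h^\rho\mathsf G$.

**Step 5: Gronwall's argument.** Fix $z$ and let
$$a_t=\sup_{z'}\frac{|\mathcal E_t(z,z')|}{\langle x\rangle h^\rho G^m_t(z,z')}.$$
By (6.1) and Lemmas 1 and 3(ii),
$$a_t\le Ct^{-\rho}+Ch\sum_{0<s<t}(t-s)^{\alpha/2-1}a_s.$$
By induction every $a_t$ is finite. Let $A=\max_t t^\rho\exp(-\lambda t)\,a_t$. Since $\exp(-\lambda\tau)\le(\lambda\tau)^{-\alpha/4}$, we get $A\le C+C'\lambda^{-\alpha/4}A$, with $C$ and $C'$ independent of $h$ and $\lambda$. A large fixed $\lambda$ gives $A\le2C$. This proves Theorem 1. ∎

**Proof of Theorem 2.** The general bound follows from Theorem 1, Proposition 6(a) and $p_t\lesssim G^m_t$. For the first statement take $\chi=\alpha$ and $\rho=\alpha/2$. ∎

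**Proof of Theorem 3.** The remainder in Theorem 1, integrated in $x'$, satisfies the claimed bound. For the corrector term, apply Proposition 6(b) with $\pi=\delta_{y'}$ and $F=f\,p_1(z,\cdot)$. Lemma 4 and a covering of $\mathbb R^d$ by unit balls give $[F]\lesssim\|f\|_\rho\langle y'-y-x\rangle^{d-m}$. The consequences follow by integrating in $y'$, and by taking $f=1$. ∎

## 7. Proof of Theorem 4

By (4.2), $|p_t-\tilde p_t|(0,0)\lesssim t^{\alpha/2-2d}$, while $\tilde p_t(0,0)\gtrsim t^{-2d}$. So $p_t(0,0)>0$ for small $t$.

**(a)** Here $\nu=1$ and $Q_j=N_j$. By the heat equation,
$$\int N_r(1,e)\big[|e|^\alpha\big]\,de=2\,\partial_r\mathbb E|W_r|^\alpha=\alpha\,\mathbb E|W_1|^\alpha\,r^{\alpha/2-1}.$$
By (5.2) and dominated convergence, $h^{-\alpha/2}\kappa_h(0)\to-c_\alpha$. Apply Theorem 1 with $\rho\in(\alpha/2,\alpha)$.

**(b)** As in periodic homogenization, we let the coefficient oscillate, here at the scale of one step. Let $h=1/n$, $\varepsilon=h^{\alpha/2}/2$ and
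$$\sigma(x)^2=1+\varepsilon\cos(x/\sqrt h).$$
Then (A) holds with $\Lambda=2$. Start at $0$, and put $U_s=X_{hs}/\sqrt h$ and $V_i=X^h_{ih}/\sqrt h$. We have
$$\mathbb E(X^h_1)^2-\mathbb EX_1^2=h\varepsilon(I^h_1-I_1),\qquad I_l=\int_0^n\mathbb E\cos(lU_s)\,ds,\qquad I^h_l=\sum_{i<n}\mathbb E\cos(lV_i).$$

Itô's formula for $\cos2U$ gives $I_2=O(1+\varepsilon n)$. Applied to $\cos U$, it gives
$$I_1=-\tfrac\varepsilon2(n+I_2)+O(1)=-\tfrac{\varepsilon n}2+O(1+\varepsilon^2n).$$
For the chain,
$$\mathbb E[\cos(lV_{i+1})\mid V_i]=\cos(lV_i)\exp\big(-\tfrac{l^2}2(1+\varepsilon\cos V_i)\big).$$
Summing over $i$ with $l=2$ gives $I^h_2=O(1+\varepsilon n)$. With $l=1$ it then gives
$$I^h_1=\exp(-\tfrac12)\big(I^h_1-\tfrac{\varepsilon n}4\big)+O(1+\varepsilon^2n).$$
Hence
$$\mathbb E(X^h_1)^2-\mathbb EX_1^2=\Big(\frac12-\frac1{4(\exp(1/2)-1)}\Big)\varepsilon^2+O(h\varepsilon+\varepsilon^3).$$
The constant in parentheses exceeds $0.1$, and the error term is $o(\varepsilon^2)$.

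Both $X_1$ and $X^h_1$ are sub-Gaussian uniformly in $h$. So replacing $x^2$ by $f(x)=\min(x^2,\log^2n)$ changes the left side by $O(n^{-2})$. For large $n$ the weak error for $f$ is at least $ch^\alpha$, while $\sup|f|+\operatorname{Lip}f\lesssim\log^2n$. This proves (b).

**(c)** Let $s_0$ be a real smooth function with compact support in $\{1<|x|<2\}$. Write $s_0(x)=\int\exp(\mathrm ik\cdot x)\,\check s(k)\,dk$, and put $\phi(k)=\mathbb E\exp(-\mathrm ik\cdot\xi)$.

With this sign convention, the Fourier transforms of $Q_j(I,\cdot)[I]$ and $N_r(I,\cdot)[I]$ are $(k\cdot\nabla\phi)\,\phi^{j-1}$ and $-|k|^2\exp(-r|k|^2/2)$. Summing in $j$ and integrating in $r$ gives
$$J(\lambda):=\int_0^\infty\!\!\int K_r(I,e)[I]\,s_0(-\lambda e)\,de\,dr=\int\mathfrak m(\lambda k)\,\check s(k)\,dk,\qquad\mathfrak m(k)=\frac{k\cdot\nabla\phi(k)}{1-\phi(k)}+2.$$
Fubini's theorem applies by (5.3) and by (5.2) with $\chi=1/2$.

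Since $\phi(k)=1-|k|^2/2+\mathrm iM(k)/6+O(|k|^4)$, and the corresponding expansion holds for $k\cdot\nabla\phi$,
$$\mathfrak m(k)=\frac{\mathrm iM(k)}{3|k|^2}+O(|k|^2).$$
Also $\mathfrak m$ is bounded, because $Q_1\in L^1$ and $|1-\phi|$ is bounded below away from $0$. Hence $J$ is bounded and
$$J(\lambda)=J_1\lambda+O(\lambda^2),\qquad J_1=\int\frac{\mathrm iM(k)}{3|k|^2}\,\check s(k)\,dk.$$

We can choose $s_0$ with $J_1\ne0$. Otherwise the Fourier transform of $M(k)/|k|^2$ would vanish on the annulus, and by homogeneity on $\mathbb R^d\setminus\{0\}$. Then $M(k)/|k|^2$ would be a polynomial, contrary to the hypothesis.

Normalize $s_0$ so that $|s_0|\le1$. For numbers $\varepsilon_l\in[0,1]$ set
$$\sigma(x)=\Big(1+\sum_{l\ge1}\varepsilon_l2^{-l}s_0(2^lx)\Big)I.$$
The summands have disjoint supports. So $\sigma$ is Lipschitz and uniformly elliptic, and it is $C^1$ if $\varepsilon_l\to0$. By (2.1),
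$$\kappa_h(0)=\sum_{l\ge1}\varepsilon_l2^{-l}J(2^l\sqrt h)=\sqrt h\,\Big(J_1\sum_{l:\,2^l\sqrt h\le1}\varepsilon_l+O(1)\Big).$$
Theorem 1 with $\alpha=1$ and $\rho=1/2$ gives
$$(p^h_t-p_t)(0,0)=p_t(0,0)\,\kappa_h(0)+O(\sqrt h).$$
Take $\varepsilon_l=1$ for the first claim, and $\varepsilon_l=l^{-1/2}$ for the second. ∎
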